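\documentclass[twoside]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\N}{\mathrm{N}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Pro}{\mathbf{P}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
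\newcommand{\fq}{\mathfrak{q}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\Large\bf\noindent An asymptotic law for real zeros of Hecke cusp forms\\
over fields of large degree}

\vskip 0.6cm
\centerline{\begin{minipage}{4.0in}
{\small {\bf Abstract.}\quad Ghosh and Sarnak predicted an asymptotic law for the
real zeros of a Hecke cusp form of large weight. We study their question for
Hilbert cusp forms of level one over a totally real field of degree $d$. We prove
unconditionally that the law holds with the predicted constant, up to a relative
error $d^{-1/100}$, for all but a proportion $O(d^{-1/100})$ of the forms of large
weight. The proof uses only four moments of the form.}
\end{minipage}}
\vskip 0.5cm
\hrule

\section{Introduction.}

A Hecke cusp form $f$ of weight $k$ for $SL(2,\mathbb{Z})$ takes real values on the
vertical geodesics $\delta_1$ and $\delta_2$ of the standard fundamental domain,
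given by $\Re z=0$ and $\Re z=\frac12$. Ghosh and Sarnak \cite{GS} showed that these
carry $\gg k^{\frac14-\frac1{80}-\epsilon}$ zeros of $f$, and they asked for an
asymptotic law. Replacing the Hecke eigenvalues by independent Gaussians led them to
\begin{equation}\label{GSlaw}
|\cZ(f)\cap\delta_1|\sim|\cZ(f)\cap\delta_2|\sim\frac{\sqrt k}{4\pi}\log k,
\end{equation}
where $\cZ(f)$ is the zero set. The main term comes from a density of
$\sqrt k/2\pi$ zeros per unit length in the range $1\le y\le\sqrt k$. Since their
model ignores multiplicativity, they left open whether its constant can be trusted.

Matom\"aki \cite{Ma} raised the exponent to $\frac14-\epsilon$. Lester, Matom\"aki
and Radziwi\l\l\ \cite{LMR} reached $\frac12-\epsilon$ on the Lindel\"of Hypothesis,
and showed unconditionally that for most $f$ a positive proportion of the zeros
high in the cusp are real. See \cite{Ja} for half-integral weight and \cite{RM} for
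random modular forms. The results on eigenforms come from heights above $\sqrt k$,
where a single Fourier coefficient dominates. They do not enter the range
responsible for \eqref{GSlaw}.

In that range $f(iy)$ is a sum of about $\sqrt k/y$ eigenvalues $\lambda_f(n)$ with
$n$ near $k/4\pi y$, and the constant in \eqref{GSlaw} expresses a central limit
theorem for these sums. The method of moments does not reach such a theorem. Even
after averaging over the weight, the diagonal in the Petersson formula controls only
products of indices up to about $k^4$, and over the whole range this gives four
moments. We show that four moments suffice when the ground field has many real
places.

\medskip
Let $F$ be a totally real field of degree $d$, with integers $\cO$, different $\fd$
and discriminant $D$. We regard $F$ as a subset of $\R^d$, and write $\N$ both for
the norm of an ideal and for the product of the coordinates of a vector. For a vector
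$k=(k_1,\dots,k_d)$ of even positive integers, let $\cH_k$ be the set of Hecke cusp
forms over $F$ of weight $k$, level one and trivial central character. Let $\cH(K)$
be the union of the $\cH_k$ with $K\le k_j\le2K$ for all $j$. No assumption is made
on the class number. We work with the component of $f$ belonging to $GL^+(2,\cO)$,
which is
\[
f(z)=\sum_{\nu\in\fd^{-1},\ \nu\gg0}\lambda_f(\nu\fd)\prod_{j=1}^d
\nu_j^{\frac{k_j-1}2}\;e(\Tr\,\nu z).
\]
Fix $\alpha\in\frac12\cO$, so that $f(\alpha+iy)$ is real. Let $U$ be the group of
totally positive units $u$ with $(u-1)\alpha\in\cO$, and let $R_U$ be its regulator.
The analogue of $\delta_1$ and $\delta_2$ is the flat
\[
\delta=\{\alpha+iy:\ 1\le\N y\le\N k\}/U,\qquad ds^2=\sum_j dy_j^2/y_j^2 .
\]
(The upper cut-off is harmless for $d=1$. For $d>1$ the zero set may run into the
cusp and have infinite volume.) We write $\vol$ for $(d-1)$-dimensional measure, so
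that $\vol(\cZ(f)\cap\delta)$ generalizes the number of real zeros. The Gaussian
model predicts the density
\[
\kappa(k)=\frac1{2\pi}\int_{S^{d-1}}\Big(\sum_jk_je_j^2\Big)^{\frac12}de
\Big/\int_{S^{d-1}}|e_1|\,de
\]
in the region $\N y\le\sqrt{\N k}$, and hence the total
$\frac12\kappa(k)R_U\log\N k$. For $F=\mathbb{Q}$ this is exactly \eqref{GSlaw}.

\begin{thm}\label{ThmOne}
There is an absolute constant $C$ such that for every totally real field $F$ of
degree $d$ and all $K\ge K_0(F)$, all but a proportion $Cd^{-1/100}$ of the forms
$f\in\cH(K)$ satisfy
\[
\bigg|\frac{\vol(\cZ(f)\cap\delta)}{\frac12\kappa(k)R_U\log\N k}-1\bigg|\le d^{-1/100}.
\]
\end{thm}

Thus along any sequence of fields whose degrees tend to infinity, with
$K\ge K_0(F)$, the law of Ghosh and Sarnak holds for almost all forms of level one.

The zeros also have the predicted density at each height and in each direction. Let
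$\delta(A,B)$ be the part of $\delta$ where $A\le\N k/\N y\le B$. Its measure is
$R_U\log(B/A)$. For a unit vector $e$, the mean number of zeros per unit length on
the geodesics of direction $e$ in $\delta(A,B)$ is
\[
z_e(f)=\frac1{R_U\log(B/A)}\int_{\cZ(f)\cap\delta(A,B)}|e\cdot\mathbf n|\,d\vol ,
\]
where $\mathbf n$ is the unit normal to the zero set.

\begin{thm}\label{ThmTwo}
Let $\epsilon>0$, $K\ge K_0(F,\epsilon)$ and
$K^{\frac d2+\epsilon}\le A<2A\le B\le K^{d-\epsilon}$. Let $e$ be a unit vector.
Each of the following holds for all but a proportion $O(d^{-1/100})$ of the
$f\in\cH(K)$, with absolute implied constants:
\begin{itemize}
\item[(i)] $\displaystyle z_e(f)=\big(1+O(d^{-1/100})\big)\frac1{2\pi}
\Big(\sum_jk_je_j^2\Big)^{\frac12}$;
\item[(ii)] $\vol(\cZ(f)\cap\delta(A,B))=\big(1+O(d^{-1/100})\big)\kappa(k)R_U\log(B/A)$.
\end{itemize}
\end{thm}

For $e=(1,0,\dots,0)$, part (i) gives the classical density $\sqrt{k_1}/2\pi$ on
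the vertical geodesics in the first variable.

These theorems have no content when $d$ is small. In particular we do not prove
\eqref{GSlaw} for $SL(2,\mathbb{Z})$. Also the family includes non-parallel weights,
and we use the averaging over each $k_j$.

\medskip
What replaces the higher moments is a statement about random functions. Let $\Gamma$
be the centred Gaussian entire function on $\C^d$, real on $\R^d$, with
$\E\,\Gamma(w)\Gamma(w')=\exp(-\frac12\sum_j(w_j-w_j')^2)$. We say that a random
entire function $\Psi$, real on $\R^d$, has \emph{property} (G) if it has the same
second moments as $\Gamma$ and
\[
\E|Q(\Psi)|^2\le\E|Q(\Gamma)|^2
\]
for every quadratic form $Q$ in finitely many of its values. Given a unit vector
$\theta\in\R^d$, let $n^+$ be the number of zeros of $t\mapsto\Psi(t\theta)$ in
$[0,1]$, with multiplicity, and let $n^-$ be the number of simple zeros in $(0,1)$.

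\begin{thm}\label{ThmThree}
Let $d\ge2$ and let $\Psi$ have property {\rm(G)}. Let $s$ be a random variable with
$|s|\le1$ such that the law of $(s,\Psi(\,\cdot+a))$ is the same for all
$a\in\R^d$. Then, with an absolute implied constant,
\[
\Big|\E\,s\Big(n^+-\frac1\pi\Big)\Big|+\E(n^+-n^-)\ll d^{-1/50}.
\]
\end{thm}

We close the introduction with a sketch of the proofs. In Section 2 we use the
Petersson formula, averaged over the weight as in \cite{ILS}, to compare the
eigenvalues with a random multiplicative model. Section 3 carries out the second and
fourth moment calculations. Related calculations were made by Khan \cite{Kh} for
$L^4$-norms, and by Chatterjee and Soundararajan \cite{CS} for random multiplicative
functions in short intervals. In Section 4 we show that few zeros lie near the cusp,
or in the rare places where $f$ is abnormally small. This rests on the complex
analytic method of Donnelly and Fefferman \cite{DF}. In Section 5 we show that every
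local limit of $f$ has property (G), and deduce Theorems \ref{ThmOne} and
\ref{ThmTwo}.

The last section contains the proof of Theorem \ref{ThmThree}. When $d$ is large,
the second moments make $\Psi$ an approximate eigenfunction of the Laplacian, and
the fourth moments make $|\nabla\Psi|^2$ nearly constant. The observation that these
two facts force approximate normality, by Stein's method, is due to E.~Meckes
\cite{Me}.

In Sections 2--5 we assume $d\ge6400$, as we may by enlarging the absolute
constants, and $K$ is large. Implied constants there may depend on $F$ and on other
fixed parameters unless they are called absolute.

\section{Averages over the family.}

The eigenvalues are real and satisfy
\begin{equation}\label{hecke}
\lambda_f(\fm)\lambda_f(\fn)=\sum_{\fe|(\fm,\fn)}\lambda_f(\fm\fn\fe^{-2}),
\qquad|\lambda_f(\fn)|\le\tau(\fn).
\end{equation}
Here $\tau$ is the divisor function, and the bound is due to Blasius \cite{Bl}. Put
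\[
V_f=L(1,\mathrm{Ad}\,f)/\zeta_F(2)>0 .
\]
Let $h\ge0$ be smooth, nonzero and supported in $[\frac12,3]$. Let $\PP^*$ be the
probability measure on $\bigcup_k\cH_k$ proportional to $\prod_jh(\frac{k_j-1}K)$.
Let $\PP$ be the probability measure proportional to $V_f^{-1}\PP^*$. We write
$\EE^*$ and $\EE$ for the expectations.

The model is as follows. The $X(\fp)$ are independent with the Sato--Tate law, and
$X(\fn)$ is defined by the Hecke relations. Then the $X(\fn)$ are orthonormal,
$|X(\fn)|\le\tau(\fn)$, and $\E\prod X(\fn_i)=0$ unless $\prod\fn_i$ is a square.
Independently of these, $k$ is chosen with probability proportional to
$\prod_j(k_j-1)h(\frac{k_j-1}K)$.

\begin{lem}\label{pet}
For fixed $r$ and any smooth $G$,
\[
\EE\,G\Big(\frac kK\Big)\prod_{i=1}^r\lambda_f(\fn_i)
=\E\,G\Big(\frac kK\Big)\prod_{i=1}^rX(\fn_i)
+O\Big(\|G\|K^{-5d}\prod_{i=1}^r\N\fn_i\Big),
\]
where $\|G\|$ is a $C^J$-norm on $[\frac14,4]^d$ with $J=J(d)$.
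\end{lem}

\begin{proof}
By \eqref{hecke}, the product of the eigenvalues is
$\sum_\fe c(\fe)\lambda_f(\fe^{-2}\prod\fn_i)$ with $0\le c(\fe)\le\tau(\fe)^r$, and
the same identity holds for $X$. Since $\sum\tau(\fe)^r\N\fe^{-2}$ converges, it is
enough to treat one ideal $\fm$. By a Fourier expansion we may assume that $G$ is a
product of functions of one variable.

We use the Petersson formula over $F$ (see \cite[\S\S5--6]{Tr}) with the trivial
bound for Kloosterman sums. It reads
\[
\frac{c_F}{\N(k-1)}\sum_{f\in\cH_k}\frac{\lambda_f(\fm)}{V_f}
=\mathbf 1_{\fm=\cO}+\sum_{(\fc,\mu)}\ \sum_{0\ne c\in\fc^{-1}}\sigma_{\fc,\mu}(c)
\prod_ji^{k_j}J_{k_j-1}\Big(\frac{4\pi\sqrt{\mu_j}}{|c_j|}\Big).
\]
Here $c_F>0$, there are $O(1)$ pairs $(\fc,\mu)$, the ideal $\fc$ lies in a fixed
finite set, $\mu$ is totally positive with $\N\mu\asymp\N\fm$, and
$\sigma_{\fc,\mu}(c)\ll1$. None of these data depends on $k$.

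For $g$ smooth and supported in $[\frac12,3]$ we claim that
\begin{equation}\label{bessel}
\sum_{n\text{ odd}}i^nJ_n(x)g\Big(\frac nK\Big)
=i\int\hat g(t)\sin\Big(x\cos\frac{2\pi t}K\Big)dt
\ll\|g\|_{C^{14}}\min\Big(1,\frac x{K^2}\Big)^3 .
\end{equation}
The identity follows from $e^{ix\cos\vartheta}=\sum_ni^nJ_n(x)e^{in\vartheta}$, and
it gives the bound for $x\ge K^2$. For $1\le x\le K^2$ the sixth derivative of the
sine factor is $O((x/K^2)^3(1+|t|)^6)$. All moments of $\hat g$ vanish, so Taylor's
theorem gives the bound. For $x\le1$ we use $|J_n(x)|\le(x/2)^n/n!$.

Put $\xi_j=4\pi\sqrt{\mu_j}/(|c_j|K^2)$ and $\Xi=\prod\xi_j$. The number $\Xi$
depends only on the orbit of $c$ under the units. In one orbit there are
$O((1+l+|\log\Xi|)^{d-1})$ elements with
$\prod_j\min(1,\xi_j)\ge2^{-l}\min(1,\Xi)$. After the sum over $k$, the orbit
therefore contributes
\[
\ll\min(1,\Xi)^3(1+|\log\Xi|)^{d-1}\ll\Xi^2\ll\N\fm\,K^{-4d}(\N c)^{-2}.
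\]
We sum over the orbits and divide by the total mass, which is $\asymp K^d$.
\end{proof}

Let $V_f^Z=\sum_{\N\fm\le Z}\lambda_f(\fm^2)/\N\fm$, and let
$\V=\sum_\fm X(\fm^2)/\N\fm$. The latter converges in $L^2$ and has mean $1$. Its
Euler factors are positive and equal to $1+X(\fp^2)/\N\fp+O(\N\fp^{-2})$, so
$\V>0$ almost surely.

\begin{lem}\label{adj}
For $1\le Z\le K^{d/5}$ we have $\EE|V_f-V_f^Z|^2\ll Z^{-1}$.
\end{lem}

\begin{proof}
The function $L(s,\mathrm{Ad}\,f)=\zeta_F(2s)\sum\lambda_f(\fm^2)\N\fm^{-s}$ is
entire \cite{GJ}, with analytic conductor $\asymp K^{2d}$. Cut off its Dirichlet
series at $s=1$ smoothly at length $T=K^{6d/5}$. Moving the contour to $\Re s=0$ and
using the convexity bound gives
\[
V_f=\sum_{\N\fm\le2T}\frac{b(\fm)\lambda_f(\fm^2)}{\N\fm}+O(K^{-d/6}),\qquad
b(\fm)=1+O\big((\N\fm/T)^{\frac12}\big),
\]
with $b$ independent of $f$. Subtract $V_f^Z$ and square. In the model the mean of
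the squared sum is $O(Z^{-1})$, and the error from Lemma \ref{pet} is
$O(T^4K^{-5d})=O(K^{-d/5})$.
\end{proof}

It follows that under $\PP$ the pair $((\lambda_f(\fp))_\fp,V_f)$ converges in law
to $(X,\V)$, that $\EE V_f^2\ll1$, and that $\EE V_f\to1$. In particular
$\sum_f\prod_jh(\frac{k_j-1}K)$ is asymptotic to a constant depending on $F$ times
$(K^2\int th(t)dt)^d$. We apply this to smooth majorants and minorants of the
indicator function of $[1,2]$. This lets us fix $h$, depending on $d$, so that
\begin{equation}\label{count}
\text{the uniform probability measure on }\cH(K)\text{ is at most }2\PP^* .
\end{equation}

Fix a prime $\fp_0$ in the narrow class of $\fd$. For $0<\eta<1$ let $\cG_\eta$ be
the set of $f$ with
\[
\eta\le V_f\le\eta^{-1},\qquad|\lambda_f(\fp_0)|\ge\eta .
\]
By what we have just seen,
\begin{equation}\label{good}
\lim_{\eta\to0}\limsup_{K\to\infty}\PP^*(f\notin\cG_\eta)=0 .
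\end{equation}

\section{Basic estimates.}

We change variables so that the dominant Fourier coefficients do not move with $k$.
For $v\in\R^d$ put $M_j=e^{v_j}$ and $y_j=k_j/4\pi M_j$. The metric on $\delta$
becomes the Euclidean metric on the cylinder $\R^d/\log U$. We abbreviate
$\lambda_f(\nu\fd)$ to $\lambda_f(\nu)$, and do the same for $X$, for $\tau$ and for
divisibility. With $\psi(t)=e^t-1-t$, set
\[
a_\nu(v)=\frac{c_k}{\sqrt{\N\nu}}\exp\Big(-\frac12\sum_jk_j\psi(\log\nu_j-v_j)\Big),
\qquad c_k^{-2}=\sqrt D\prod_j\int_\R e^{-k_j\psi(t)}dt,
\]
\[
\Phi_f(v,x)=\sum_\nu\lambda_f(\nu)a_\nu(v)e(\Tr\,\nu(\alpha+x)).
\]
Then $\Phi_f(v,x)$ is a positive constant times $\prod y_j^{k_j/2}f(\alpha+x+iy)$.
The function $\Phi_f(v)=\Phi_f(v,0)$ is real on $\R^d$, periodic under $\log U$, and
holomorphic for $|\Im v_j|<\frac\pi2$. Its local version is
\[
\Psi_{f,v}(w)=\Phi_f\big(v+2w/\sqrt k\big),
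\]
where the division is coordinatewise.

We divide the cylinder into slabs
\[
\Omega_H=\{v:\ K^{d/2}H\le\N M<2K^{d/2}H\},\qquad L=H^{1/d}.
\]
Those meeting $\delta$ have $K^{-d/2}\ll H\ll K^{d/2}$. By Dirichlet's unit theorem
we may always represent a point of $\Omega_H$ so that
\[
M_j\asymp\sqrt K\,L,\qquad y_j\asymp\sqrt K/L\qquad(1\le j\le d).
\]
For the rest of this section we assume
\begin{equation}\label{range}
(\log K)^{3200}\ll H\ll K^{d/2}.
\end{equation}

Call a function $B(\xi)$, possibly depending on $K$, $k$ and $v$, a \emph{bump} if
its derivatives of each fixed order in $\xi$ and $k/K$ are $O(e^{-|\xi|})$ for large
$K$. For $w$ in a compact subset of $\C^d$ we have
\begin{equation}\label{bump}
a_\nu\big(v+2w/\sqrt k\big)=H^{-\frac12}B_w\Big(\frac{\nu-M}L\Big)
\end{equation}
with $B_w$ a bump, taken to be zero where $\nu$ is not totally positive. Indeed
$k_j\psi(\log(\nu_j/M_j))\gg\min(\xi_j^2,\sqrt K|\xi_j|)$, and the shift by
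$2w/\sqrt k$ changes the exponent by $O(1+|\xi|)$. Since $\psi(t)\sim t^2/2$ at $0$,
\begin{equation}\label{cov}
\sqrt D\int B_wB_{w'}\,d\xi\longrightarrow\E\,\Gamma(w)\Gamma(w').
\end{equation}
So $\Phi_f$ is in effect a sum of $H$ terms. The terms with $|\nu-M|>L\log^2K$ are
smaller in total than any power of $K$, and we discard such tails without comment.

Distinct points of a fractional ideal $\fb$ are at distance $\gg\N\fb^{1/d}$. Hence a
cube of side $\ell$ contains $O(1+\ell^d/\N\fb)$ of them, and for rapidly decreasing $g$
\begin{equation}\label{lattice}
\sum_{0\ne\xi\in\fb}|g(\xi/\ell)|\ll\ell^d/\N\fb .
\end{equation}
Let $L\le\ell\le K^{1/4}L$. Since $dv=dM/\N M$, and since an ideal has $O(1)$
generators with all $\nu_j\asymp M_j$, every function $g\ge0$ on ideals satisfies
\begin{equation}\label{avg}
\int_{\Omega_H}\ell^{-d}\sum_{|\nu-M|\le\ell\log^2K}e^{-|\nu-M|/\ell}g(\nu)\,dv
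\ll\frac1{K^{d/2}H}\sum_{\N\fn\ll K^{d/2}H}g(\fn).
\end{equation}

\begin{lem}\label{diag}
Let $B$ be a bump, $I=\sqrt D\int B$, and $L\le\ell\le K^{1/4}L$. Then
\[
\int_{\Omega_H}\EE\,\Big|\ell^{-d}\sum_\nu B\Big(\frac{\nu-M}\ell\Big)\lambda_f(\nu)^2
-IV_f\Big|^2dv\ll\ell^{-d/5}\log K.
\]
The same holds in the model, with $X$ and $\V$ in place of $\lambda_f$ and $V_f$.
\end{lem}

\begin{proof}
Put $Z=\ell^{d/5}$. By Lemma \ref{adj} we may replace $V_f$ by $V_f^Z$. By Lemma
\ref{pet} we may then pass to the model, at a cost $O(K^{-d}\log^2K)$. Since
$X(\nu)^2=\sum_{\fm|\nu}X(\fm^2)$, the sum over $\nu$ is $\sum_\fm A(\fm)X(\fm^2)$,
where
\[
A(\fm)=\ell^{-d}\sum_{\fm|\nu}B\Big(\frac{\nu-M}\ell\Big)=\frac I{\N\fm}+O(\ell^{-d})
\]
by Poisson summation and \eqref{lattice}. By orthonormality the mean square is
\[
\ll Z\ell^{-2d}+Z^{-1}\sum_\fm|A(\fm)|.
\]
The last sum is $O(\log K)$ on average over $v$, by \eqref{avg} with $g=\tau$.
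\end{proof}

Let $\cS=\cS(v)$ be the set of $\nu$ with $|\nu-M|\le L\log^2K$ and
$\tau(\nu)\le H^{1/100}$, such that $\fq^2|\nu$ implies $\N\fq\le H^{1/100}$. Write
$\Phi_f=\Phi_f^\flat+\Phi_f^\sharp$, where $\Phi_f^\flat$ is the sum over $\cS$, and put
\[
\beta(v)=H^{-1}\sum_{\nu\notin\cS}e^{-|\nu-M|/L}\tau(\nu)^2 .
\]
The ideals excluded by the two arithmetic conditions have density
$O(H^{-1/100}\log K)$, and the mean of $\tau^4$ is $O(\log^{15}K)$. So \eqref{avg},
Cauchy's inequality and \eqref{range} give
\begin{equation}\label{beta}
\int_{\Omega_H}\beta(v)\,dv\ll H^{-1/200}\log^8K\ll H^{-1/400}.
\end{equation}
Put $H'=H(\log K)^{2d}$. If $\nu\ne\mu$ both lie within $L\log^2K$ of $M$, their
greatest common divisor divides $\nu-\mu$, and so has norm $O(H')$. In particular
they generate different ideals. Lemma \ref{pet} now gives, uniformly in $x$,
\begin{equation}\label{second}
\EE|\Phi_f(v,x)|^2\ll1,\qquad\EE|\Phi_f^\sharp(v,x)|^2\ll\beta(v)+K^{-d}.
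\end{equation}
The same bounds hold for $\Psi_{f,v}(w)$ and $\Psi^\sharp_{f,v}(w)$ with $w$ bounded,
the splitting being made according to $\cS(v)$.

\begin{lem}\label{quad}
Fix an ideal $\fa$. If $\nu_1\ne\nu_2$ lie in $\cS$, then
$\E\,X(\fa)X(\nu_1)X(\nu_2)=0$. Moreover
\[
\sum\big|\E\,X(\fa)X(\nu_1)X(\nu_2)X(\nu_3)X(\nu_4)\big|\ll H^{3/2},
\]
where the sum is over the quadruples in $\cS$ which are not equal in pairs.
\end{lem}

\begin{proof}
Let $\fk(\nu)$ be the product of the primes $\fp\nmid\fa$ which divide $\nu$ to an
odd power. For $\nu\in\cS$ we have $\N\fk(\nu)\gg W$, where $W=K^{d/2}H^{0.98}$. Since
$H'=o(W)$, the map $\fk$ is injective on $\cS$. This proves the first claim.

A quadruple contributes only if $\fa\prod(\nu_i\fd)$ is a square. If two of its
entries are equal then so are the other two, by injectivity. So we may assume that
the entries are distinct. Each prime of $\fk(\nu_1)$ divides another entry. After
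relabelling, $(\nu_1,\nu_2)$ therefore has norm $\gg W^{1/3}$. If $H\le K^{d/8}$ this
contradicts the bound $O(H')$, and the sum is empty.

If $H>K^{d/8}$, then $H'=H^{1+o(1)}$ and $W\gg H^{1.98}$. Choose $\nu_1$, then the
common divisor, and then $\nu_2-\nu_1$ using \eqref{lattice}. This gives
$O(H'^2H^{0.01}W^{-1/3})\le H^{1.35+o(1)}$ pairs. The ideal
$\fb=\fk(\nu_3)/(\fk(\nu_3),\fk(\nu_4))$ divides $\fk(\nu_1)\fk(\nu_2)$, so there are
at most $H^{0.02}$ choices for it. Its norm is $\gg W/H'$, which leaves
$O(1+H'^2/W)\le H^{0.02+o(1)}$ choices for $\nu_3$. Then $\fk(\nu_4)$, and hence
$\nu_4$, is determined. There are thus at most $H^{1.39+o(1)}$ nonzero terms, each of
size $O(H^{0.04})$.
\end{proof}

We can now show that $f$ is rarely small on a whole horizontal ball.

\begin{prop}\label{hole}
For $1\le R\le L$, the set of $(f,v)\in\cG_\eta\times\Omega_H$ with
\[
\max_{|x|\le R/L}|\Phi_f(v,x)|^2<\eta/16
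\]
has measure $O(R^{-16})$ with respect to $\PP\otimes dv$.
\end{prop}

\begin{proof}
Let $\omega$ be a smooth probability density supported in the unit ball. Then
\[
\int|\Phi_f^\flat(v,Rx/L)|^2\omega(x)\,dx
=\sum_{\nu\in\cS}a_\nu^2\lambda_f(\nu)^2
+\sum_{\substack{\nu,\mu\in\cS\\\nu\ne\mu}}c_{\nu\mu}\lambda_f(\nu)\lambda_f(\mu)
=S_1+S_2,
\]
with $c_{\nu\mu}=\pm a_\nu a_\mu\hat\omega(R(\mu-\nu)/L)$. By Lemma \ref{diag} and
\eqref{beta}, we have $S_1\ge\frac34\eta$ on $\cG_\eta\times\Omega_H$ outside a set of
measure $O(H^{-1/400})$.

By \eqref{bump} and \eqref{lattice} we have $\sum\|c_{\nu\mu}\|\ll HR^{-d}$, where the
norm is that of Lemma \ref{pet}. Passing to the model in $\EE|S_2|^2$ therefore costs
\[
\ll K^{-5d}(K^{d/2}H)^4H^2R^{-2d}\ll R^{-2d}.
\]
In the model, the quadruples which are not equal in pairs give $O(H^{-1/2})$ by Lemma
\ref{quad}. Since $\E\,X(\nu)^2X(\mu)^2=\sum_{\fm|(\nu,\mu)}1$, the others give
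\[
\ll\sum_{\N\fm\ll H'}\Big(\frac1H\sum_{\fm|\nu}e^{-|\nu-M|/L}\Big)
\Big(\frac1H\sum_{0\ne\xi\in\fm\fd^{-1}}|\hat\omega(R\xi/L)|^2\Big)\ll R^{-d},
\]
because the two factors are $O(\N\fm^{-1}+H^{-1})$ and $O(R^{-d}\N\fm^{-1})$. Hence
$|S_2|\le\frac14\eta$ outside a set of measure $O(R^{-d}+H^{-1/2})$.

By \eqref{second} and \eqref{beta}, the corresponding mean of $|\Phi_f^\sharp|^2$ is
at most $\eta/8$ outside a set of measure $O(H^{-1/400})$. Off these three sets the
mean of $|\Phi_f|^2$ is at least $\eta/8$. Finally
$H^{-1/400}\le R^{-d/400}\le R^{-16}$.
\end{proof}

\section{Upper bounds for the real zeros.}

We need a standard fact about analytic functions; compare \cite{DF} and \cite{NSV}.

\begin{lem}\label{analytic}
Let $\mathcal U\subset\C^d$ be a bounded domain, and let $\mathcal A\subset\mathcal U$
and $\mathcal B\subset\mathcal U\cap\R^d$ be compact. Let $G$ be holomorphic on
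$\mathcal U$ with $|G|\le1$ and $\max_{\mathcal A}|G|\ge e^{-\Lambda}$, where
$\Lambda\ge1$. Then for $t\ge1$
\[
\mathrm{meas}\{x\in\mathcal B:|G(x)|<e^{-t\Lambda}\}\ll e^{-ct},\qquad
\vol\{x\in\mathcal B:G(x)=0\}\ll\Lambda .
\]
The implied constants and $c>0$ depend only on $\mathcal U$, $\mathcal A$, $\mathcal B$.
\end{lem}

\begin{proof}
Every fixed real ball in $\mathcal U$ contains a point $p$ with
$|G(p)|\ge e^{-O(\Lambda)}$. To see this, apply the three circles theorem along a
chain of polydiscs, and then the two constants theorem in one variable at a time.
We may assume that $\mathcal B$ is a ball so small that a large multiple of the
corresponding complex ball lies in $\mathcal U$.

Take such a point $p\in3\mathcal B$ and a real line through it. By Jensen's formula
$G$ has $O(\Lambda)$ zeros on the part of the line in $3\mathcal B$. By Cartan's
lemma the set there with $|G|<e^{-t\Lambda}$ has length $O(e^{-ct})$. Integration in
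polar coordinates gives the first bound. For the second, take $d+1$ such points near
the vertices of a fixed simplex with vertices in $3\mathcal B\setminus2\mathcal B$.
Every hyperplane is at distance $\gg1$ from one of them. The area formula for the
$d+1$ radial projections then gives the bound.
\end{proof}

To use the lemma we need a crude lower bound for $f$, which we get from the Hecke
relations as in \cite{GS}. Fix a narrowly principal prime $\fp_1\ne\fp_0$. Since
$\lambda_f(\fp_1^l)^2-\lambda_f(\fp_1^{l-1})\lambda_f(\fp_1^{l+1})=1$, among any three
consecutive $l$ there is one with $|\lambda_f(\fp_1^l)|\ge\frac12$. So for
$f\in\cG_\eta$ and $\N M\gg1$ there is a totally positive $\nu$ with
$\nu\fd=\fp_0\fp_1^l$, with all $\nu_j\asymp M_j$, and with
$|\lambda_f(\nu)|\ge\eta/2$. Together with \eqref{hecke} this gives
\begin{equation}\label{crude}
e^{-O(K)}\le\int_{\R^d/\cO}|\Phi_f(v,x)|^2dx,\qquad|\Phi_f(v,x)|\le K^{O(1)}
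\end{equation}
for $f\in\cG_\eta$ and $1\ll\N M\ll K^d$.

\subsection{Zeros near the cusp.}

\begin{prop}\label{cusp}
If $f\in\cG_\eta$ and $K^{-d/2}\ll H\le K^{d/4}$, then
$\vol(\cZ(f)\cap\Omega_H)\ll\sqrt K\,H^{1/d}$.
\end{prop}

\begin{proof}
We use the coordinates $y$, all of size $Y=\sqrt K/L\ge K^{1/4}$. Write
$f=\sum b_\nu e(\Tr\,\nu z)$, and put
\[
m(y)=\log\sum_\nu b_\nu^2e^{-4\pi\nu\cdot y}.
\]
This function is convex. By \eqref{crude} it differs from a constant by $O(K)$ on any
region $y_j\asymp Y$. Integrating by parts against a smooth cut-off gives
\begin{equation}\label{lap}
\int_{y_j\asymp Y}\Delta m\,dy\ll KY^{d-2}.
\end{equation}
For given $y$ put $g(t)=m(y+t)-m(y)-t\cdot\nabla m(y)$ and
$\Lambda(y)=\max_{|t|\le1}g(t)$. The function $g$ is convex and nonnegative, with
$g(0)=0$. Subharmonicity and the divergence theorem give
\begin{equation}\label{Lam}
\Lambda(y)\ll\int_{|t|=3}g\le3\int_{|t|=3}\partial_rg=3\int_{|t|\le3}\Delta m(y+t)\,dt.
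\end{equation}

We claim that $\Lambda(y)\gg1$ if $f(\alpha+iy)=0$. Put
$p_\nu=b_\nu^2e^{-4\pi\nu\cdot y-m(y)}$ and $\mu=\sum p_\nu\nu$, so that
$e^{g(t)}=\sum p_\nu e^{-4\pi(\nu-\mu)\cdot t}$. Suppose $\Lambda=\Lambda(y)$ is small.
Taking for $t$ the coordinate vectors and their negatives, we get
$\sum p_\nu|\nu-\mu|^r\ll\Lambda$ for $r=2$ and $r=2d+2$. So some $\nu_0$ is within
$O(\sqrt\Lambda)$ of $\mu$, and Cauchy's inequality gives
$\sum_{\nu\ne\nu_0}\sqrt{p_\nu}\ll\sqrt\Lambda$. The term $\nu_0$ then dominates the
Fourier series, and $f(\alpha+iy)\ne0$. This proves the claim.

Now consider $f(z)e(-\mu\cdot z)$. Its modulus is periodic under $\cO$, and its mean
square at height $y+t$ is a constant times $e^{g(t)}$. By the mean value inequality,
its supremum on $|\Im z-y|\le\frac12$ is at most $O(e^{\Lambda(y)/2})$ times its
maximum at height $y$. So if $f(\alpha+iy)=0$, Lemma \ref{analytic} bounds the
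Euclidean volume of the zeros within $\frac14$ of $y$ by
$O(1+\Lambda(y))=O(\Lambda(y))$. Sum this over a maximal $\frac14$-separated set of
zeros. By \eqref{Lam} and \eqref{lap} the total is $O(KY^{d-2})$. In the metric of
$\delta$ this is $O(K/Y)=O(\sqrt KL)$.
\end{proof}

\subsection{Zeros away from the cusp.}

Let $\theta$ be a unit vector, which may depend on $k$. Let $n^+(f,v)$ be the number
of zeros of $t\mapsto\Psi_{f,v}(t\theta)$ in $[0,1]$, with multiplicity.

\begin{prop}\label{UI}
In the range \eqref{range}, and uniformly in $\theta$,
\[
\int_{\Omega_H}\EE\big[\mathbf 1_{\cG_\eta}(f)\,n^+(f,v)^2\big]\,dv\ll1 .
\]
\end{prop}

\begin{proof}
For complex $v'$ put $z_j=ik_je^{-v_j'}/4\pi=x_j+iy_j$, and let $v''$ be the real
point corresponding to $y$. Then
\begin{equation}\label{cplx}
|\Phi_f(v')|=|\Phi_f(v'',x)|\prod_j(|z_j|/y_j)^{k_j/2}.
\end{equation}
Let $1\le R\le K^{1/4}$. The points $v'=v+2w/\sqrt k$ with $|w|\ll R$ correspond to
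$|v''-v|\ll R/\sqrt K$ and $|x|\ll R/L$. For them the product in \eqref{cplx} lies
between $1$ and $e^{O(R^2)}$. Fix a large constant $C_1$, and then a larger constant
$C_2$. Call $(f,v)$ \emph{regular} if
\[
\max_{|w|\le C_1R/2}|\Psi_{f,v}(w)|\ge e^{-C_2R^2},\qquad
\max_{|w|\le C_1R}|\Psi_{f,v}(w)|\le e^{C_2R^2}.
\]

We claim that the irregular pairs in $\cG_\eta\times\Omega_H$ have measure
$O(R^{-16})$. The second condition fails on a set of measure $O(e^{-R^2})$, by the
mean value inequality, \eqref{cplx}, \eqref{second} and Markov's inequality.

For the first condition, let the ball $|x|\le C_0$ contain a fundamental domain for
$\cO$, with $C_0\ge1$. If $R\le C_0L$ we apply Proposition \ref{hole} with
$\min(R,L)$. If $R>C_0L$ we apply Lemma \ref{diag} with $\ell=R$ and a fixed
nonnegative bump supported in the unit ball. Outside a set of measure
$O(R^{-d/5}\log K)=O(R^{-16})$ it gives a $\nu$ with $|\nu-M|\le R$ and
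$\lambda_f(\nu)^2\gg\eta$. For this $\nu$ we have $a_\nu(v)\ge e^{-O(R^2)}$. The ball
$|x|\le R/L$ covers the torus, so the maximum of $|\Phi_f(v,x)|$ on it is at least
$|\lambda_f(\nu)|a_\nu(v)$. This proves the claim.

For a regular pair apply Lemma \ref{analytic} to $e^{-C_2R^2}\Psi_{f,v}(R\,\cdot)$,
with $t=R$. It shows that $|\Psi_{f,v}(w)|\ge e^{-O(R^3)}$ for all but a proportion
$O(e^{-cR})$ of the real $w$ with $|w|\le R$. For these $w$, Jensen's formula gives
$n^+(f,v+2w/\sqrt k)\ll R^3$. Integrating over $v$ in $\Omega_H$ and the two adjacent
slabs, we find a constant $C_3$ with
\begin{equation}\label{tail}
(\PP\otimes dv)\{(f,v)\in\cG_\eta\times\Omega_H:\ n^+(f,v)>C_3R^3\}\ll R^{-16}
\qquad(1\le R\le K^{1/4}).
\end{equation}
So the pairs with $n^+\le C_3K^{3/4}$ contribute $O(1)$ to the integral.

For the others, apply Lemma \ref{analytic} to $\Phi_f$ on a complex neighbourhood of
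$\Omega_H$ of fixed shape. Since $y_j\gg1$, this neighbourhood can be chosen to
contain the points corresponding to $|x|\le C_0$. By \eqref{crude} and \eqref{cplx}
we may take $\Lambda\ll K$. Jensen's formula then gives
$\int_{\Omega_H}n^+(f,v)^4dv\ll K^4$ for each $f\in\cG_\eta$. The remaining pairs have
measure $O(K^{-4})$ by \eqref{tail}, so they contribute $O(1)$ by Cauchy's inequality.
\end{proof}

\section{Local limits and the asymptotic law.}

Let $K\to\infty$, and let $\Omega$ be the subset of the cylinder corresponding to
$\delta(A,B)$, with $A$ and $B$ as in Theorem \ref{ThmTwo}. This subset does not
depend on $k$. Choose $f$ according to $\PP^*$, and $v$ uniformly in $\Omega$.

\begin{prop}\label{limit}
Every sequence of values of $K$ has a subsequence along which
$(k/K,(\lambda_f(\fp))_\fp,V_f^{-1/2}\Psi_{f,v})$ converges in law, for locally
uniform convergence on $\C^d$. In any such limit $(k_\infty,X,\Psi)$, the conditional
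law of $\Psi$ given $(k_\infty,X)$ has property {\rm(G)} almost surely.
\end{prop}

\begin{proof}
We first work with $\PP$. By \eqref{second} the functions $\Psi_{f,v}$ are locally
bounded in mean square, so their laws are tight by Montel's theorem. By
\eqref{second} and \eqref{beta} we may replace them by $\Psi_{f,v}^\flat$.

Fix a smooth $G$, an ideal $\fa$ and points $w_1,\dots,w_r$, where $r=2$ or $4$. We
claim that, in mean over $v\in\Omega$,
\begin{equation}\label{moments}
\EE\,G\Big(\frac kK\Big)\lambda_f(\fa)\prod_{i=1}^r\Psi^\flat_{f,v}(w_i)
=\E\Big[G\Big(\frac kK\Big)X(\fa)\V^{r/2}\Big]\,\E\prod_{i=1}^r\Gamma(w_i)+o(1).
\end{equation}
The slabs meeting $\Omega$ have $K^\epsilon\ll H\ll K^{\frac d2-\epsilon}$. By
\eqref{bump} and Lemma \ref{pet}, passing to the model costs
\[
\ll K^{-5d}(K^{d/2}H)^4H^2=H^6K^{-3d}=o(1).
\]
By Lemma \ref{quad}, only tuples which are equal in pairs matter. Those with four
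equal entries contribute $O(H^{-0.96})$, so the three pairings may be treated
separately. Each pair $\{i,j\}$ gives a factor
\[
H^{-1}\sum_{\nu\in\cS}(B_{w_i}B_{w_j})\Big(\frac{\nu-M}L\Big)X(\nu)^2 .
\]
Removing the condition $\nu\in\cS$ changes this by $O(\beta(v))$, which tends to $0$
in mean square by \eqref{beta} and the bound $\beta(v)\le K^{o(1)}$. By Lemma
\ref{diag} and \eqref{cov}, the factor is then $\V\cdot\E\,\Gamma(w_i)\Gamma(w_j)+o(1)$
in mean square. This proves \eqref{moments}.

Let $(k_\infty,X,\V,\Psi_\infty)$ be a limit in law of
$(k/K,(\lambda_f(\fp))_\fp,V_f,\Psi^\flat_{f,v})$. The functions $G(k_\infty)X(\fa)$
span a dense subspace of the continuous functions of $(k_\infty,X)$, and the fourth
moments are bounded. So \eqref{moments} extends to every continuous weight
$g(k_\infty,X)\ge0$. Second moments pass to the limit by uniform integrability, and
Fatou's lemma applies to the fourth moments. This gives
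\[
\E[g\,\Psi_\infty(w)\Psi_\infty(w')]=\E[g\V]\,\E\,\Gamma(w)\Gamma(w'),\qquad
\E[g\,|Q(\Psi_\infty)|^2]\le\E[g\V^2]\,\E|Q(\Gamma)|^2 .
\]
Hence the conditional law of $\V^{-1/2}\Psi_\infty$ has property (G).

Since $\EE V_f\to1$ and $\EE V_f^2\ll1$, replacing $\PP$ by $\PP^*$ multiplies the
limit law by $\V$. This is a function of $X$, so the conditional laws do not change.
\end{proof}

\noindent{\bf Proof of Theorem \ref{ThmTwo}.}
Put $\rho=(\sum k_je_j^2)^{1/2}$ and $\theta_j=\sqrt{k_j}\,e_j/\rho$. Let $n(f,v)$ be
the number of distinct zeros of $t\mapsto\Psi_{f,v}(t\theta)$ in $[0,1)$, and let
$\bar n(f)$ be its mean over $\Omega$. Thus $n(f,v)$ counts the zeros of $\Phi_f$ on
the segment from $v$ to $v+2e/\rho$. By the area formula, $2z_e(f)/\rho$ differs from
$\bar n(f)$ by at most a constant times the integral of $n(f,v)$ over an
$O(K^{-1/2})$-neighbourhood of the boundary of $\Omega$. On $\cG_\eta$ we have
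$\PP^*\ll\PP$, so Proposition \ref{UI} gives
\begin{equation}\label{area}
\EE^*\,\mathbf 1_{\cG_\eta}\big|2z_e(f)/\rho-\bar n(f)\big|\longrightarrow0 .
\end{equation}

Set $s(f)=\mathbf 1_{\cG_\eta}(f)\,\mathrm{sgn}(\bar n(f)-\frac1\pi)$. Then
$\EE^*\mathbf 1_{\cG_\eta}|\bar n(f)-\frac1\pi|$ is the mean of
$s(f)(n(f,v)-\frac1\pi)$ over $f$ and $v$. Pass to a subsequence along which $e$
converges, and $s(f)$ converges in law jointly with the variables of Proposition
\ref{limit}. Call the limit $(s,k_\infty,X,\Psi)$.

For $a\in\R^d$ we have $\Psi_{f,v}(w+a)=\Psi_{f,v+2a/\sqrt k}(w)$, and this shift
changes the law of $v$ by $o(1)$ in total variation. So the limit law is invariant
under real translations of $\Psi$, the other variables being fixed. The limit of
$\theta$ is a function of $k_\infty$, and property (G) is preserved by rotations and
by mixtures. After a rotation depending on $k_\infty$, Theorem \ref{ThmThree}
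therefore applies to $(s,\Psi)$. In particular $\Psi$ almost surely does not vanish
identically on the line $\R\theta$.

By Skorokhod's theorem we may assume that the convergence is almost sure. Simple real
zeros persist, and so by Hurwitz's theorem
\[
n^-\le\liminf n(f,v)\le\limsup n(f,v)\le n^+ .
\]
The variables $s(f)n(f,v)$ are uniformly integrable by Proposition \ref{UI}. From
Theorem \ref{ThmThree} and \eqref{area} we conclude that
\begin{equation}\label{meanz}
\limsup_{K\to\infty}\ \EE^*\,\mathbf 1_{\cG_\eta}\Big|\frac{2\pi z_e(f)}\rho-1\Big|\ll d^{-1/50},
\end{equation}
with an absolute constant. The argument allowed $A$, $B$ and $e$ to vary with $K$, so
\eqref{meanz} is uniform in them.

Since $\int|e\cdot\mathbf n|\,de=\int|e_1|\,de$, we have
\[
\frac{\vol(\cZ(f)\cap\delta(A,B))}{\kappa(k)R_U\log(B/A)}
=\int2\pi z_e(f)\,de\Big/\int\rho\,de .
\]
Also $\rho/\sqrt K$ lies between absolute constants. Integrating \eqref{meanz} over
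$e$ thus gives
\begin{equation}\label{meanv}
\limsup_{K\to\infty}\ \EE^*\,\mathbf 1_{\cG_\eta}
\Big|\frac{\vol(\cZ(f)\cap\delta(A,B))}{\kappa(k)R_U\log(B/A)}-1\Big|\ll d^{-1/50},
\end{equation}
again with an absolute constant. By \eqref{good} we can choose $\eta=\eta(F)$ so that
$\PP^*(f\notin\cG_\eta)\le1/d$ for large $K$. Both parts of the theorem now follow
from Markov's inequality and \eqref{count}. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{ThmOne}.}
Keep this value of $\eta$, and take $A=K^{\frac d2+\epsilon}$ and $B=K^{d-\epsilon}$.
Then
\[
\log(B/A)=\tfrac12\log\N k-2\epsilon\log K+O(1).
\]
For $f\in\cG_\eta$, Proposition \ref{cusp} shows that the slabs with
$H\le(\log K)^{3200}$ carry zeros of total volume
\[
\ll\sqrt K(\log K)^{3200/d}=o(\sqrt K\log K).
\]
The rest of $\delta\setminus\delta(A,B)$ is covered by $O(\epsilon\log K)$ slabs in the
range \eqref{range}. By Proposition \ref{UI} and the area formula, each of them
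satisfies $\EE^*\mathbf 1_{\cG_\eta}\vol(\cZ(f)\cap\Omega_H)\ll\sqrt K$, with a
constant independent of $\epsilon$. Since $\kappa(k)\asymp\sqrt K$, we may choose
$\epsilon=\epsilon(F)$ so small that \eqref{meanv} gives
\[
\limsup_{K\to\infty}\ \EE^*\,\mathbf 1_{\cG_\eta}
\Big|\frac{\vol(\cZ(f)\cap\delta)}{\frac12\kappa(k)R_U\log\N k}-1\Big|\ll d^{-1/50},
\]
with an absolute constant. Markov's inequality and \eqref{count} finish the proof. \qed

\section{A probabilistic theorem.}

It remains to prove Theorem \ref{ThmThree}. All constants in this section are
absolute. We may take $\theta=(1,0,\dots,0)$, and we write $G(\zeta)=\Psi(\zeta\theta)$
for $\zeta\in\C$.

By property (G), a quadratic form in the values of $\Psi$ has the same mean as for
$\Gamma$, and no larger variance. By Fatou's lemma this extends to quadratic forms in
derivatives of $\Psi$, and to integrals of $|\Psi|^2$; note that
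$\overline{\Psi(w)}=\Psi(\bar w)$. In particular $\E|G(\zeta)|^4\ll1$ for
$|\zeta|\le2$. By Cauchy's formula, $B_J=\max_{[0,1]}|G^{(J)}|$ satisfies
$\E B_J^4\ll1$ for $J\le8$.

\begin{lem}\label{stein}
Let $Y=(Y_1,Y_2)=(G(0),G'(0))$, and let $\gamma$ be the standard Gaussian measure on
$\R^2$. If the boundary of $S\subset\R^2$ lies in a union of at most four lines, then
\[
\big|\E\,s\,(\mathbf 1_S(Y)-\gamma(S))\big|\ll d^{-1/4}.
\]
\end{lem}

\begin{proof}
Regard $Y$ as the value at $0$ of the field $(\Psi,\partial_1\Psi)$. The spectral
measure of $\Gamma$ is the standard Gaussian measure on $\R^d$. So for $\Gamma$ the
variables
\[
\partial_jY_a,\qquad(\partial_j^2Y_a+Y_a)/\sqrt2\qquad(2\le j\le d,\ a=1,2)
\]
are independent standard Gaussians. Property (G) then gives, for $\Psi$,
\begin{equation}\label{conc}
\frac1{d-1}\sum_{j\ge2}\partial_j^2Y_a=-Y_a+O(d^{-\frac12}),\qquad
\frac1{d-1}\sum_{j\ge2}\partial_jY_a\,\partial_jY_b=\delta_{ab}+O(d^{-\frac12}),
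\end{equation}
where the errors are measured in $L^2$.

Let $\varphi$ be smooth with bounded first and second derivatives. By translation
invariance, $\E\,s\,\partial_j^2(\varphi(Y))=0$. Averaging over $j\ge2$ and using
\eqref{conc}, we get
\[
\big|\E\,s\,(\Delta\varphi(Y)-Y\cdot\nabla\varphi(Y))\big|
\ll d^{-\frac12}(\|\nabla\varphi\|_\infty+\|\nabla^2\varphi\|_\infty).
\]
Given a smooth Lipschitz function $g$, take $\varphi=-\int_0^\infty(P_tg-\gamma(g))\,dt$,
where $P_t$ is the Ornstein--Uhlenbeck semigroup. Then
$\Delta\varphi-x\cdot\nabla\varphi=g-\gamma(g)$. Moreover
\[
|\nabla P_tg|\le e^{-t}\,\mathrm{Lip}(g),\qquad
|\nabla^2P_tg|\ll e^{-2t}(1-e^{-2t})^{-\frac12}\,\mathrm{Lip}(g).
\]
Hence $|\E\,s\,(g(Y)-\gamma(g))|\ll d^{-1/2}\mathrm{Lip}(g)$, and the same holds with $1$
in place of $s$. Finally we place $\mathbf 1_S$ between two smooth functions which
have Lipschitz constant $O(d^{1/4})$ and whose Gaussian means differ by $O(d^{-1/4})$.
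\end{proof}

\begin{lem}\label{moment}
Almost surely $G\not\equiv0$, and $\E\,(n^+)^{4/3}\ll1$.
\end{lem}

\begin{proof}
The function $|G(\zeta)|^2e^{-2(\Im\zeta)^2}$ has mean $1$. For $\Gamma$, its
covariance is $e^{-|\zeta-\zeta'|^2}+e^{-|\zeta-\bar\zeta'|^2}$. So for $R\ge1$ its
integral over $|\zeta|\le R$ has mean $\pi R^2$ and variance $O(R^2)$. Outside an
event of probability $O(R^{-2})$, the disc therefore contains a point with
$|G|^2\ge\frac12$. This proves the first claim.

By the mean value inequality, $|G|\le e^{O(R^2)}$ on $|\zeta|\le10R$ outside an event
of probability $O(e^{-R^2})$. Write $n[a,b]$ for the number of zeros of $G$ in
$[a,b]$, with multiplicity. By Jensen's formula, $n[0,R]\ll R^2$ with probability
$1-O(R^{-2})$. That is, for some $c>0$ and all large $t$,
\[
\Pro\big(n[0,c\sqrt t]>t\big)\ll1/t .
\]
By translation invariance, $G$ almost surely has no zero at a given real point. For
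large $T$ put $R=\lfloor c\sqrt T\rfloor$. Then
\begin{align*}
\Pro(n^+>T)&=\frac1R\,\E\,\#\{0\le i<R:\ n[i,i+1]>T\}\\
&\le\frac1{RT}\,\E\big[\min(RT,n[0,R])\,\mathbf 1_{n[0,R]>T}\big]
\ll\frac1{RT}\Big(1+\int_T^{RT}\frac{dt}t\Big).
\end{align*}
This is $O(T^{-3/2}\log T)$, which proves the second claim.
\end{proof}

\noindent{\bf Proof of Theorem \ref{ThmThree}.}
Let $r$ be the reciprocal of a positive integer. We compare $G$ on $[0,r]$ with its
tangent line at $0$. Let $\mathcal E$ be the event
\[
\min(|Y_1|,|Y_1+rY_2|)\le r^2B_2 ,
\]
and suppose that it does not occur. If $Y_1$ and $Y_1+rY_2$ have the same sign, then
$G$ has no zero in $[0,r]$, by Taylor's theorem. If they have opposite signs, then
$|Y_2|>2rB_2$. In that case $G'$ does not vanish on $[0,r]$, and $G$ has exactly one
zero there, which is simple and interior. The Gaussian probability of opposite signs
is $\frac1\pi\arctan r$.

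We now bound the contribution of $\mathcal E$. For $J\le8$ and $b>0$, Lemma
\ref{stein} with $s=1$ gives
\[
\Pro(|Y_1|\le r^JB_J)\ll b^{-4}+r^Jb+d^{-1/4},
\]
and the same holds for $Y_1+rY_2$. With $b=r^{-J/5}$ this is $O(r^{4J/5}+d^{-1/4})$.
Taking $J=2$ gives $\Pro(\mathcal E)\ll r^{8/5}+d^{-1/4}$. If $n[0,r]\ge8$ then
$|Y_1|\le r^8B_8$, by Rolle's theorem, so $\Pro(n[0,r]\ge8)\ll r^{32/5}+d^{-1/4}$. By
H\"older's inequality and Lemma \ref{moment},
\[
\E\big[n[0,r]\,\mathbf 1_{\mathcal E}\big]\ll\Pro(\mathcal E)+\Pro(n[0,r]\ge8)^{1/4}
\ll r^{8/5}+d^{-1/16}.
\]
Apply Lemma \ref{stein} to the event of opposite signs, and sum over the $1/r$
translates of $[0,r]$ which make up $[0,1]$. We obtain
\[
\Big|\E\,s\Big(n^+-\frac1\pi\Big)\Big|+\E(n^+-n^-)\ll r^{3/5}+r^{-1}d^{-1/16}.
\]
The choice $r\asymp d^{-1/25}$ completes the proof. \qed

\end{document}
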